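# Repulsion between dimers of fermionic atoms at a Feshbach resonance of any width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-component Fermi gas in the two-channel model, with no restriction on the width of the resonance. For equal masses we prove that the ground state energy is convex in the number of pairs, at any detuning and in any spin-independent trap. For arbitrary masses and polarization we prove that the zero-temperature pressure is monotonic in the width, at a fixed scattering length for the pair energy. The dimer-dimer scattering length has the form $a_{dd}=c\,(1-Z)^2/\kappa$, where $1/\kappa$ is the dimer size and $Z$ its closed-channel fraction. We show that $c$ never decreases as the resonance narrows, so the wide-resonance value $0.6$ is its minimum. We also obtain closed-form lower bounds on $c$ that become exact in both limits.

## I. Introduction

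Weakly bound dimers of fermionic atoms form on the positive side of a Feshbach resonance, and their Bose condensate is the starting point of the BCS-BEC crossover. This condensate is stable only if the dimers repel each other and do not gather into larger clusters.

Petrov, Salomon, and Shlyapnikov [1] solved the four-body problem numerically in the zero-range approximation. They found $a_{dd}=0.6a$, where $a$ is the atom-atom scattering length, and saw no weakly bound tetramers. Their theory requires a wide resonance, $R^*\ll a$, where $-2R^*$ is the effective range. It therefore excludes experiments such as that at the narrow 543 G resonance of $^6$Li [2].

The wide-resonance result has been confirmed diagrammatically [3] and refined by Deltuva to $a_{dd}/a=0.5986(5)$ [4]. Levinsen and Petrov computed $a_{dd}$ numerically at finite $R^*$ [5]. The many-body problem at finite $R^*$ has been treated perturbatively in the narrow limit [6] and by Monte Carlo methods [7]. Rigorous results concern $R^*=0$. Moser and Seiringer proved stability of the $2+2$ system [8]. Goto [9] recently used Lieb's spin-reflection positivity [10] to prove stability for all particle numbers, and showed that the energy of $N$ pairs in free space is $N$ times the dimer energy.

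Here we obtain three results that hold for every width.

1. For equal masses the ground state energy of $N$ pairs satisfies $E_{N+1}+E_{N-1}\ge 2E_N$. This is stronger than the absence of clusters, since it also constrains a confined gas at any density.
2. For any masses and polarization, the pressure moves monotonically with $R^*$ between the wide-resonance pressure and the BCS mean-field pressure.
3. The reduced dimer-dimer scattering length $c$ is nondecreasing in $\kappa R^*$. It runs from the value of Ref. [1] to the Born value 2 and obeys explicit bounds in between.

The first result uses polynomials without zeros in a half-plane. This method goes back to Lieb and Sokal [11]. It was developed by Borcea, Brändén, and Liggett [12], who applied it to the exclusion process, and was used for determinants with rank-one updates in Ref. [13]. A related Lee-Yang theorem, on the zeros of the Hubbard partition function in a pairing field, was proved in Ref. [14].

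Section II introduces the model. Sections III and IV contain the proof of convexity. Section V compares resonances of different widths, Section VI treats dimer-dimer scattering, and Section VII concludes.

## II. Two-channel model and the two-body problem

We put $\hbar=1$ and regularize the standard two-channel model [5,6] on a cubic lattice of unit spacing:

$$
H=\sum_{ij\sigma}h^\sigma_{ij}c^\dagger_{i\sigma}c_{j\sigma}+\sum_{ij}\omega_{ij}b_i^\dagger b_j-g\sum_i\big(b_i^\dagger P_i+P_i^\dagger b_i\big),\qquad P_i=c_{i\downarrow}c_{i\uparrow}. \tag{1}
$$

The boson $b_i$ is the closed-channel molecule, and $g>0$. The numbers $N_\uparrow$ and $N_\downarrow$, which include the atoms inside molecules, are conserved.

For a uniform gas of atoms of unit mass, $h^\sigma$ has the dispersion $\epsilon_p=\sum_{\alpha}(1-\cos p_\alpha)$. We then write $\omega=\nu+t$, where $t$ has the dispersion $\epsilon_p/2$. Let $\int_p$ denote $\int d^3p/(2\pi)^3$ over the Brillouin zone. A dimer at rest has the energy $-\kappa^2$ determined by

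$$
\frac{\nu+\kappa^2}{g^2}=\int_p\phi_p\equiv\frac1U,\qquad \phi_p=\frac1{2e_p},\qquad e_p=\epsilon_p+\frac{\kappa^2}{2}. \tag{2}
$$

It is created by

$$
D^\dagger=\sum_{ij}\phi_{ij}c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}+\frac1g\sum_i b_i^\dagger , \tag{3}
$$

where $\phi_{ij}$ is the Fourier transform of $\phi_p$. The squared norm of $D^\dagger|0\rangle$ per site is $n_d=\int_p\phi_p^2+g^{-2}$.

The scattering parameters are defined by

$$
R^*=\frac{4\pi}{g^2},\qquad \frac{\nu}{g^2}=\int_p\frac{1}{2\epsilon_p}-\frac{1}{4\pi a}. \tag{4}
$$

The zero-range limit is $\kappa\to0$ at fixed $u=\kappa R^*$. In this limit

$$
\kappa a=\frac1{1+u},\qquad n_d=\frac{1+2u}{8\pi\kappa},\qquad Z=\frac{2u}{1+2u}. \tag{5}
$$

We prove our inequalities at finite lattice spacing, and they pass to the zero-range limit of the quantities involved. We do not construct the limiting many-body operator. Where the existence of a limit is not known, the statements apply to its upper and lower limits.

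## III. General formalism for many pairs

In this Section and the next the lattice has a finite number $n$ of sites. We assume only that $h^\uparrow=h^\downarrow=h$ and $\omega$ are real symmetric matrices, with $\omega_{ij}\le0$ for $i\ne j$. This allows any detuning and any external potentials for atoms and molecules.

Let $\Psi$ be a finite superposition of states with $N_\uparrow=N_\downarrow$. For a complex $n\times n$ matrix $A$ and a complex vector $\beta$ we define

$$
F_\Psi(A,\beta)=\langle A,\beta|\Psi\rangle,\qquad 
\langle A,\beta|=\langle0|\exp\Big(\sum_{ij}A_{ij}c_{j\downarrow}c_{i\uparrow}+\sum_i\beta_ib_i\Big). \tag{6}
$$

Up to a nonzero factor, an occupation-number state gives a minor of $A$ times a monomial in $\beta$. These polynomials are linearly independent, so $F_\Psi\equiv0$ only for $\Psi=0$.

Let $\mathcal D$ be the domain where ${\rm Im}A=(A-A^\dagger)/2i$ is positive definite and all ${\rm Im}\,\beta_i>0$. We call $\Psi$ *stable* if $F_\Psi$ has no zeros in $\mathcal D$ or in $-\mathcal D$. We will use the Hurwitz theorem: a locally uniform limit of polynomials without zeros in a connected open set either has no zeros there or vanishes identically. In particular, a nonzero limit of stable states with bounded particle number is stable.

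We now show that evolution in imaginary time preserves stability, treating the terms of Eq. (1) one at a time. The argument is written for $\mathcal D$. For $-\mathcal D$ all imaginary parts change sign. Below, $\tau>0$ and $E_i$ is the matrix projecting on site $i$.

*Free motion.* The first two terms of Eq. (1) generate the substitution

$$
A\to e^{-\tau h}Ae^{-\tau h},\qquad \beta\to e^{-\tau\omega}\beta . \tag{7}
$$

The matrix $e^{-\tau h}$ is Hermitian and invertible. The matrix $e^{-\tau\omega}$ has nonnegative entries and a positive diagonal. Hence Eq. (7) maps $\mathcal D$ into itself.

*Association.* The operator $\exp(\tau b_i^\dagger P_i)$ generates $A\to A+\tau\beta_iE_i$, which also maps $\mathcal D$ into itself.

*Dissociation.* For $\exp(\tau P_i^\dagger b_i)=1+\tau P_i^\dagger b_i$ we need the identity

$$
\langle A,\beta|(1+sP_i^\dagger)=(1+sA_{ii})\,\big\langle (A^{-1}+sE_i)^{-1},\beta\big| . \tag{8}
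$$

To derive it, note that the fermionic part of the bra (6) obeys

$$
\langle A|c^\dagger_{k\uparrow}=\sum_lA_{kl}\langle A|c_{l\downarrow}.
$$

By induction on the number of atoms, these relations determine a bra with equal spin populations up to its overlap with the vacuum. Put $\langle X|=\langle A|(1+sP_i^\dagger)$. Using $[c_{l\downarrow},P_i^\dagger]=-\delta_{il}c^\dagger_{i\uparrow}$ and $P_i^\dagger c^\dagger_{i\uparrow}=0$, we find

$$
\langle X|c^\dagger_{k\uparrow}+sA_{ki}\langle X|c^\dagger_{i\uparrow}=\sum_lA_{kl}\langle X|c_{l\downarrow}.
$$

These are the same relations with $A$ replaced by $(1+sAE_i)^{-1}A=(A^{-1}+sE_i)^{-1}$. Since $\langle X|0\rangle=1+sA_{ii}$, Eq. (8) follows.

Now let ${\rm Im}A>0$ and ${\rm Im}\,s\le0$. Then $A^{-1}+sE_i$ has a negative definite imaginary part. It is therefore invertible, and its inverse has a positive definite imaginary part. Also,

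$$
1+sA_{ii}=\det A\,\det(A^{-1}+sE_i)\ne0 .
$$

Fix all variables except $\beta_i$, and write $f(\beta_i)=F_\Psi$ and $w(\beta_i)=F_{P_i^\dagger\Psi}$. For stable $\Psi$, Eq. (8) gives

$$
f+sw\ne0\qquad\text{for }\ {\rm Im}\,\beta_i>0,\quad {\rm Im}\,s\le0 . \tag{9}
$$

The polynomial of the state $(1+\tau P_i^\dagger b_i)\Psi$ is $f+\tau w'$. That it has no zeros is the Lieb-Sokal argument [11], which we repeat.

If $w\equiv0$, there is nothing to prove. Otherwise $w=\lim_{s\to-i\infty}(f+sw)/s$ has no zeros in the upper half-plane. Writing $w'/w$ as a sum over the roots of $w$, we get ${\rm Im}(w'/w)\le0$ there. Equation (9) gives ${\rm Im}(f/w)<0$. Thus $f/w+\tau w'/w$ has a negative imaginary part and cannot vanish.

All three operations conserve the number of pairs, so they act in a finite-dimensional space. The Trotter formula writes $e^{-\tau H}$ as a limit of their products. Since $e^{-\tau H}$ is invertible, we conclude that **$e^{-\tau H}\Psi$ is stable whenever $\Psi$ is stable**.

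The proof is unchanged if there are several closed channels. It also allows a background attraction $-U_{bg}\sum_iP_i^\dagger P_i$ with $U_{bg}\ge0$. Indeed, introduce an empty auxiliary boson $v$ and apply $(1+\tau P_i^\dagger v)(1+v^\dagger P_i)$. Sending the variable of $v$ to zero leaves $(1+\tau P_i^\dagger P_i)\Psi$, which is then stable by the Hurwitz theorem.

## IV. Convexity of the ground state energy

Let $E_N$ be the lowest energy for $N_\uparrow=N_\downarrow=N$, with $E_0=0$. Fix $N\ge1$ and an integer $M\ge N+1$. We start the evolution from

$$
\Psi_0=\exp\Big(\sum_{ij}A^0_{ij}c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}\Big)\Big(1+\sum_i\beta^0_ib_i^\dagger\Big)^M|0\rangle , \tag{10}
$$

where $A^0$ is Hermitian positive definite and all $\beta_i^0>0$. Its polynomial is

$$
F_{\Psi_0}=\det(1+A^{0T}A)\,(1+\beta^0\!\cdot\beta)^M .
$$

This state is stable, because $(A^{0T})^{-1}+A$ is invertible when ${\rm Im}A$ is definite.

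Now take a Hermitian positive definite $A$ and a vector with all $\beta_i>0$, and consider

$$
p_\tau(\lambda)=\langle\lambda A,\lambda\beta|e^{-\tau H}|\Psi_0\rangle=\sum_{k=0}^{d}z_k(\tau)\lambda^k,\qquad d=n+M . \tag{11}
$$

The coefficient $z_k$ comes from the sector of $k$ pairs. By Section III, all roots of $p_\tau$ are real.

The roots cannot pass through zero as $\tau$ grows, since $z_0=1$. Nor can they pass through infinity. The $d$-pair component of $e^{-\tau H}\Psi_0$ is nonzero, and its polynomial is the limit of $r^{-d}F(rA,r\beta)$ as $r\to+\infty$. This component is therefore stable, and evaluating it at $(iA,i\beta)$ shows that $z_d\ne0$.

At $\tau=0$ all roots are negative, so they remain negative for all $\tau$. Hence all $z_k$ are positive, and Newton's inequalities give

$$
z_N(\tau)^2\ge z_{N-1}(\tau)\,z_{N+1}(\tau). \tag{12}
$$

It remains to make sure that $z_{N\pm1}$ contain the ground states. By the linear independence noted below Eq. (6), the $k$-pair components of the bras (6) span the $k$-pair sector. For $k\le M$, so do those of the kets (10). The coefficient of $e^{-\tau E_k}$ in $z_k(\tau)$ is therefore a nonzero polynomial in $A,\beta,A^0,\beta^0$.

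A nonzero polynomial cannot vanish on all positive definite matrices and positive vectors. We can thus choose the parameters so that this coefficient is nonzero for both $k=N-1$ and $k=N+1$. Since $z_N\le{\rm const}\cdot e^{-\tau E_N}$, the limit $\tau\to\infty$ of Eq. (12) yields

$$
\boxed{\,E_{N+1}+E_{N-1}\ge 2E_N\,} \tag{13}
$$

for every $N\ge1$, every detuning, and every width.

Thus the energy needed to add a pair never decreases with the number of pairs already present. Every $N$ is a ground state of the balanced gas for some pair chemical potential. Equation (13) also gives $E_{N+N'}\ge E_N+E_{N'}$ and $E_N\ge NE_1$. In a periodic box it excludes the concave segment of $E_N$ that accompanies the formation of a droplet with positive surface tension.

## V. Wide and narrow resonances

We now compare uniform gases with different $g$. In this Section the masses are arbitrary, so $h^\uparrow$ and $h^\downarrow$ may differ. For the molecular kinetic energy we need only that $t\ge0$ and that $t$ vanishes at zero momentum.

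Introduce chemical potentials $\mu_\sigma$, and put $\mu=\mu_\uparrow+\mu_\downarrow<\nu$. Define $U=g^2/(\nu-\mu)$, which agrees with Eq. (2) for $\mu=-\kappa^2$. In terms of $B_i=gb_i$, the grand canonical Hamiltonian is

$$
\mathcal H_g=\mathcal H_{\rm at}+\sum_i\Big(\frac{B_i^\dagger B_i}{U}-B_i^\dagger P_i-P_i^\dagger B_i\Big)+T_b, \tag{14}
$$

where $T_b=\sum_{ij} t_{ij}b_i^\dagger b_j$ and $\mathcal H_{\rm at}$ describes free atoms. We vary $g$ at fixed $U$ and $\mu_\sigma$.

Let $g_1>g_2$ and $\theta=g_2/g_1$. We send the molecules through a beam splitter, as in the description of losses in quantum optics. That is, we define an isometry $V$ by replacing each $b_i^\dagger$ in a state with $\theta b_i^\dagger+\sqrt{1-\theta^2}\,v_i^\dagger$, where the $v_i$ are auxiliary bosons.

This map commutes with the atomic operators and obeys $b_iV=\theta Vb_i$. Since Eq. (14) is normally ordered,

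$$
V^\dagger\mathcal H_{g_1}V=\mathcal H_{g_2}-(1-\theta^2)T_b\le\mathcal H_{g_2}. \tag{15}
$$

Hence the lowest eigenvalue of $\mathcal H_g$ cannot decrease when the resonance narrows.

It is also bounded on both sides. Completing the square in $B_i$ gives

$$
\mathcal H_g\ge\mathcal H_{\rm at}-U\sum_iP_i^\dagger P_i ,
$$

and the right hand side is the single-channel model. A uniform coherent state of molecules gives the BCS mean-field energy of that model as an upper bound.

For equal masses, Eq. (4) shows that fixing $U$ means fixing the scattering length at the pair energy $\mu$:

$$
\frac1{a_\mu}=\frac1a+R^*\mu .
$$

We obtain that **at fixed $\mu_\sigma$ and $a_\mu$ the zero-temperature pressure is nonincreasing in $R^*$**, and

$$
\boxed{\,\mathcal P_{\rm BCS}(\mu_\sigma,a_\mu)\le\mathcal P(\mu_\sigma,a,R^*)\le\mathcal P_{\rm wide}(\mu_\sigma,a_\mu).} \tag{16}
$$

For unequal masses the same holds at fixed $U$. The left member is the known narrow-resonance limit [6].

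Equation (15) also applies to few-body states, since $V$ maps the sector $(N_\uparrow,N_\downarrow)$ into the sectors $(N_\uparrow-k,N_\downarrow-k)$ with $k\ge0$. Let $N_\uparrow\ge N_\downarrow$. Take $\mu_\uparrow=0$ and $\mu_\downarrow$ equal to the dimer energy. Then $\mathcal H_g\ge0$ in a sector means that no cluster lies below the threshold of free dimers and atoms.

If this holds in all of these sectors at some width, it holds in the sector $(N_\uparrow,N_\downarrow)$ for every narrower resonance with the same dimer energy. At any mass ratio, therefore, narrowing the resonance cannot make a cluster-free mixture form clusters.

## VI. Elastic dimer-dimer scattering

We return to equal masses, on the infinite lattice, and put $H'=H+\kappa^2(N_\uparrow+N_\downarrow)/2$. We first separate the repulsion due to the Pauli principle.

Let $e$ be the one-particle operator with dispersion $e_p$, and let $\delta_i$ be the orbital on site $i$. Define the real orbitals $\alpha=\alpha_{i\tau}=e^{-\tau e}\delta_i/\sqrt2$, and the operators

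$$
Q_{i\tau\uparrow}=B_ic^\dagger_\uparrow(\alpha)+2c_\downarrow(e\alpha),\qquad 
Q_{i\tau\downarrow}=B_ic^\dagger_\downarrow(\alpha)-2c_\uparrow(e\alpha). \tag{17}
$$

Here $c_\sigma^\dagger(\alpha)$ creates an atom in the orbital $\alpha$. Integration over $0<\tau<\infty$ gives

$$
4\sum_i\!\int\! d\tau\,|e\alpha\rangle\langle e\alpha|=e,\qquad 
2\!\int\! d\tau\,\|\alpha\|^2=\frac1U,\qquad 
2\!\int\! d\tau\,(\alpha\otimes e\alpha+e\alpha\otimes\alpha)=\delta_i\otimes\delta_i .
$$

We expand $Q^\dagger Q$ and use $c(\alpha)c^\dagger(\alpha)=\|\alpha\|^2-c^\dagger(\alpha)c(\alpha)$. The three relations above reproduce the atomic energy, the molecular energy, and the conversion term. The result is the identity

$$
H'=T_b+\sum_{i\sigma}\int d\tau\,Q^\dagger_{i\tau\sigma}Q_{i\tau\sigma}+K,\qquad 
K=\sum_{i\sigma}\int d\tau\,B_i^\dagger B_i\,c^\dagger_\sigma(\alpha)c_\sigma(\alpha). \tag{18}
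$$

All three terms are nonnegative. Widely separated dimers have energy arbitrarily close to $-N\kappa^2$, so the spectrum of $N$ pairs starts exactly there, for any width.

Since $2\phi e=1$, the operators (17) annihilate $\exp(D^\dagger)|0\rangle$, and so does $T_b$. The same BCS state serves as the comparison state in Goto's single-channel proof [9].

The incident state of two dimers at rest is $\Phi=\tfrac12(D^\dagger)^2|0\rangle$, and it satisfies $H'\Phi=K\Phi$. From now on all states have zero total momentum, and scalar products are taken per site. As $H'\ge0$, the scattering length is given by the usual minimum principle [15]:

$$
\pi a_{dd}\,n_d^2=W,\qquad 
W=\langle\Phi|K|\Phi\rangle+\inf_\chi\big[\,2{\rm Re}\langle\chi|K|\Phi\rangle+\langle\chi|H'|\chi\rangle\big]. \tag{19}
$$

The state $\chi$ is normalizable in the relative coordinates. The prefactor is that of two identical bosons of mass 2, the dimer mass in the zero-range limit, with the wavefunction $n_d(1-a_{dd}/r)/\sqrt2$. Using Eq. (5) we write

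$$
a_{dd}=c(u)\,\frac{(1-Z)^2}{\kappa}=c(u)\,\frac{1+u}{(1+2u)^2}\,a,\qquad c=64\pi\kappa^3W. \tag{20}
$$

To display the dependence on $g$, we describe $\chi$ by three amplitudes. These are its four-atom component $\psi$, the two-atom component $\xi_i$ of $B_i\chi$, and $\zeta_{ij}=\langle0|B_iB_j|\chi\rangle$. Then

$$
\langle\chi|H'|\chi\rangle=q_0+g^{-2}q_1+g^{-4}q_2 . \tag{21}
$$

With $\hat e$ denoting the sum of $e$ over the atoms, the three forms are

$$
\begin{aligned}
q_0&=\langle\psi|\hat e|\psi\rangle+\sum_i\Big(\frac{\|\xi_i\|^2}{U}-2{\rm Re}\langle\xi_i|P_i\psi\rangle\Big),\\
q_1&=\sum_i\langle\xi_i|\hat e|\xi_i\rangle+\sum_{ij}\Big(t_{ij}\langle\xi_i|\xi_j\rangle+\frac{|\zeta_{ij}|^2}{U}-2{\rm Re}\,\zeta_{ij}^*\,\xi_i(j,j)\Big),\\
q_2&=\sum_{ijk}t_{ij}\zeta^*_{ik}\zeta_{jk}.
\end{aligned}
$$

At fixed $\kappa$ they do not depend on $g$. Sorting the squares in Eq. (18) by the number of molecules in $Q\chi$ shows that

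$$
q_0\ge\langle\chi|K|\chi\rangle\ge0,\qquad q_1\ge0,\qquad q_2\ge0 .
$$

The remaining terms of Eq. (19) are also independent of $g$. For the incident state, $\xi_i=\phi$. For a molecule at the origin, the kernel of $K$ for either spin is $1/[2(e_p+e_{p'})]$. It turns $\phi$ into

$$
S(p,q)=\frac{\phi_p+\phi_q}{2(e_p+e_q)}=\phi_p\phi_q .
$$

We thus have

$$
K_0\equiv\langle\Phi|K|\Phi\rangle=\int_p\phi_p^3\to\frac1{32\pi\kappa^3},\qquad 
s\equiv\langle\Phi|K|\chi\rangle=\int_p\int_qS(p,q)\,\xi_0(p,q). \tag{22}
$$

Equations (19) and (21) now show that $W$ is nondecreasing in $g^{-2}=R^*/4\pi$. Dropping $q_1$ and $q_2$ leaves the single-channel problem. We denote its value by $W_0$ and its zero-range coefficient by $c_0$. This is the number calculated in Ref. [1], $c_0=0.5986(5)$ [4]. The choice $\chi=0$ gives the Born value $W\le K_0$. Therefore

$$
\boxed{\,c_0\le c(u)\le c(u')\le2\qquad\text{for }u\le u'.} \tag{23}
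$$

The lower bound can be made quantitative. The Cauchy-Schwarz inequality for $K$ gives $q_0\ge|s|^2/K_0$. The quantity $K_0+2{\rm Re}\,s+q_0$ is therefore at least $|K_0+s|^2/K_0$. By definition it is also at least $W_0$. In the Appendix we show that

$$
g^{-2}q_1+g^{-4}q_2\ge\frac{|s|^2}{J}, \tag{24}
$$

where in the zero-range limit

$$
\frac{J}{K_0}\le C(u)\equiv\frac{32}{9\pi^2u}+\frac{1}{2u(1+u)} . \tag{25}
$$

Combining the two lower bounds with weights $y$ and $1-y$, where $0\le y\le1$, we get

$$
W\ge(1-y)W_0+\min_s\Big[\frac{y|K_0+s|^2}{K_0}+\frac{|s|^2}{J}\Big]=(1-y)W_0+\frac{yK_0}{1+yJ/K_0}.
$$

Optimizing over $y$ gives

$$
\boxed{\;c(u)\ge
\begin{cases}
c_0+\dfrac{(\sqrt2-\sqrt{c_0})^2}{C(u)}, & C(u)\ge\sqrt{2/c_0}-1,\\[3mm]
\dfrac{2}{1+C(u)}, & \text{for all }u>0 .
\end{cases}} \tag{26}
$$

The second line uses no numerical input. It proves that $a_{dd}>0$ for every $R^*>0$. Together with Eq. (23), it gives $c=2-O(1/u)$ in the narrow limit. The first line tends to $c_0$ as $u\to0$, and shows that $c$ rises at least linearly from this value.

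With $c_0$ taken from Ref. [4], Eq. (26) gives the following values.

| $\kappa R^*$ | 0.1 | 0.5 | 1 | 3 | 10 |
|---|---|---|---|---|---|
| lower bound on $c$ | 0.64 | 0.89 | 1.24 | 1.72 | 1.92 |

For $\kappa R^*\ge10$, Eqs. (23) and (26) fix $a_{dd}$ to within 4%.

As a check, Deltuva finds the range correction $0.105\,r_e/a$ to $a_{dd}/a$ [4]. Continued to $r_e=-2R^*$, it corresponds to $c\simeq c_0+1.6u$. This is consistent with the bound $c\ge c_0+0.47u$ that Eq. (26) gives for small $u$.

## VII. Concluding remarks

The repulsion between dimers found in Ref. [1] for four atoms at a wide resonance holds much more generally. For equal masses, Eq. (13) extends it to any number of pairs, any detuning, any spin-independent trap, and any width. Narrowing the resonance reduces $\kappa a_{dd}$ through the probability $(1-Z)^2$ that both dimers are in the open channel. Once this factor is taken out, the repulsion can only grow, and the coefficient $0.6$ is the smallest possible. Equation (16) is the corresponding statement at finite density, and it also covers heteronuclear and polarized mixtures.

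These results have definite limits. We have not proved convexity for unequal masses or populations, nor strict convexity of the energy density. For polarized systems we have shown that the absence of clusters is inherited by narrower resonances, but we have not established it at $R^*=0$. The value of $c_0$ is taken from numerical work. Relaxation to deep bound states is not included in the Hamiltonian (1).

## Appendix

We derive Eqs. (24) and (25). Let $P$ be the total momentum of the two atoms in $\xi$, so that $q=P-p$ and the remaining molecule has momentum $-P$. Define

$$
\mathcal E=e_p+e_q+\frac{\epsilon_P}{2},\qquad 
\Gamma(P)=\frac1U-\int_p\frac1{\mathcal E}+\frac{\epsilon_P}{2g^2}.
$$

The inequality $1/(e_p+e_q)\le(\phi_p+\phi_q)/2$ and Eq. (2) give $\Gamma\ge\epsilon_P/2g^2$. Completing the square, we find

$$
q_1+g^{-2}q_2=\int_P\Big[\int_p\mathcal E\,\Big|\xi-\frac{\zeta}{\mathcal E}\Big|^2+\Gamma|\zeta|^2\Big].
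$$

Write $s=\int_P\int_pS\,(\xi-\zeta/\mathcal E)+\int_P I\zeta$, where $I(P)=\int_pS/\mathcal E$. The Cauchy-Schwarz inequality then gives Eq. (24) with

$$
J=g^2\int_P\Big[\int_p\frac{S^2}{\mathcal E}+\frac{I^2}{\Gamma}\Big]. \tag{A1}
$$

We now use units in which $\kappa=1$, so that $g^2=4\pi/u$ and the lattice spacing tends to zero. Uniformly in the spacing, we have $\epsilon_p\ge2p^2/\pi^2$ in the Brillouin zone, and hence

$$
\Gamma\ge{\rm const}\cdot P^2,\qquad I\le\int_p\phi_p\phi_q\le\frac{\rm const}{1+P}.
$$

We also have $\mathcal E\ge(\phi_p\phi_q)^{-1/2}$, which gives $S^2/\mathcal E\le(\phi_p\phi_q)^{5/2}$. Dominated convergence therefore replaces Eq. (A1) by its continuum version, in which $\phi_p=1/(p^2+1)$ and $K_0=1/32\pi$.

In the first term of Eq. (A1) we use the last bound together with $\int_p\phi_p^{5/2}=1/6\pi^2$. Its contribution to $J/K_0$ is at most

$$
\frac{128\pi^2}{u}\,\frac{1}{36\pi^4}=\frac{32}{9\pi^2u}. \tag{A2}
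$$

For the second term, put $p=k+P/2$, $\lambda^2=1+P^2/2$, and $\rho^2=1+P^2/4$. Then $\mathcal E=k^2+\lambda^2$, and

$$
\Gamma=\frac{\lambda-1+uP^2/4}{4\pi}\ge\frac{(1+u)P^2}{8\pi(1+\lambda)} . \tag{A3}
$$

Using $\phi_p\phi_q=(\phi_p+\phi_q)/[2(k^2+\rho^2)]$, we obtain

$$
I=\int_k\frac{\phi_{k+P/2}}{(k^2+\rho^2)(k^2+\lambda^2)}
\le\int_k\frac{\phi_k}{(k^2+\rho^2)(k^2+\lambda^2)}
=\frac{1}{4\pi(1+\rho)(1+\lambda)(\lambda+\rho)} .
$$

The inequality holds because both $\phi_k$ and the remaining factor have positive Fourier transforms, so their overlap is largest at zero shift.

Next, $(\lambda+\rho)^2\ge4\lambda\rho$, $(1+\rho)^2\ge4\rho$, and $\lambda(1+\lambda)\ge2\rho^2$. These give $I^2(1+\lambda)\le1/(512\pi^2\rho^4)$. Combining this with Eq. (A3) and $\int_0^\infty dP/\rho^4=\pi/2$, we find

$$
\int_P\frac{I^2}{\Gamma}\le\frac{1}{256\pi^2(1+u)} .
$$

The contribution of this term to $J/K_0$ is thus at most $1/[2u(1+u)]$. Adding Eq. (A2) gives Eq. (25).
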